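\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\map}{\dashrightarrow}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Rational models of products of manifolds with spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed, connected manifold of dimension at most five
becomes, after multiplication by three spheres, the real locus of a smooth,
projective variety that is rational over $\R$. The main step is a birational
invariance theorem for such stabilized real loci, valid in every dimension.
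\end{abstract}

\maketitle

\section{Introduction}

Every closed, connected $C^\infty$-manifold is the real locus of a smooth,
projective variety \cite{nash, tog}, and Nash conjectured that this variety can
be taken to be rational. The conjecture fails for surfaces \cite{com}, for
threefolds \cite{k-era} and, by a theorem of Viterbo, for all hyperbolic
manifolds of dimension $\geq 3$ \cite{kha}. In dimension 3 it becomes true if
one allows singular varieties \cite{ben-mar} or nonprojective algebraic spaces
\cite{k-nonproj}. Here we keep smoothness, projectivity and rationality, and
ask whether the failure survives stabilization.

\begin{ques}[Stable Nash problem]\label{ques}
Let $M$ be a closed, connected manifold. Is there a product of spheres $F$ such
that $M\times F$ is the real locus of a smooth, projective, rational variety?
\end{ques}

\begin{defn}[Models]
Varieties are geometrically integral and defined over $\R$. A variety $X$ is
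{\it rational} if it is birational over $\R$ to a projective space, and
{\it stably rational} if some $X\times\PP^r$ is rational. A {\it model} of a
manifold $M$ is a smooth, projective variety $V$ such that $V(\R)$ is
diffeomorphic to $M$.

We call $V$ {\it totally algebraic} if $H_*(V(\R),\ZZ/2)$ is spanned by classes
of subvarieties. Via Poincar\'e duality, these algebraic classes are preserved
by products, pull-backs and push-forwards \cite{bo-ha}. Thus products of
totally algebraic varieties are totally algebraic, and so are their blow-ups
along totally algebraic centers. Grassmannians and the quadrics $Q^r$ with real
locus $\Sp^r$, $r\geq1$, are totally algebraic.
\end{defn}

We answer Question \ref{ques} up to dimension 5.

\begin{thm}\label{thm.main}
Let $M$ be a closed, connected manifold. Assume that
\begin{enumerate}
\item $\dim M\leq 5$, or
\item $\dim M\leq 7$ and $M$ has a totally algebraic model.
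\end{enumerate}
Then $M\times\Sp^a\times\Sp^b\times\Sp^c$ has a rational model for some
$a,b,c\geq 1$.
\end{thm}

This applies, for instance, to all smooth structures on a 4-manifold and to
the hyperbolic 4- and 5-manifolds that Viterbo's theorem excludes. We do not
settle Question \ref{ques} in all dimensions; Section \ref{sec.probs} explains
where the argument stops.

\begin{defn}[Regular and $C^r$ rational maps]
A rational map is {\it regular} if it is defined at every real point. A
{\it regular diffeomorphism} is a regular map that induces a diffeomorphism of
real loci. Its inverse need not be rational. A $C^r$ map on a domain in $V(\R)$
is {\it $C^r$ rational} if it agrees with a rational map outside a proper
Zariski closed subset; see \cite{kuc-rat, fhmm} for the theory of such maps.

For projective $V$ we fix an affine open subset $V^\circ\supset V(\R)$ and a
closed embedding $V^\circ\subset\A^q$. Regular functions on $V(\R)$ extend to
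regular functions on $\R^q$, and we use the same letter for an extension.
\end{defn}

Theorem \ref{thm.main} follows from two results that hold in every dimension.

\begin{thm}\label{thm.approx}
Let $V$ and $X$ be smooth, projective and totally algebraic, with $X$ rational.
Every diffeomorphism $V(\R)\to X(\R)$ is a $C^1$-limit of $C^1$ rational
diffeomorphisms.
\end{thm}

\begin{thm}\label{thm.bir}
Let $V,V',X$ be smooth and projective, with $X$ rational and $V$ birational to
$V'$. Assume that there is a $C^1$ rational diffeomorphism $V'(\R)\to X(\R)$.
Then $V(\R)\times\Sp^b$ has a stably rational model for some $b\geq1$. If $V$
is totally algebraic, then so is this model.
\end{thm}

Theorem \ref{thm.approx} is close in spirit to \cite{kuc-hom}, where maps into
uniformly rational varieties are approximated once their homotopy class is
known to contain a $C^r$ rational map. Here we have to produce such a map.

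As in \cite{ben-mar, k-nonproj}, we connect $M$ to a sphere by topological
moves and then make each move algebraic. The difficult move is a blow-down,
since the hypersurface to be contracted need not come from a contractible
divisor. We perform the contraction only on a thin tube in $X\times\A^d$, chosen
to be convex over $X$. An equation $z_1^2+\dots+z_e^2=f$ turns the tube into a
closed manifold, and convexity implies that this equation defines a stably
rational variety.

We rely on the following known results.

\begin{thm}[Nash--Tognoli theorem for maps]\label{thm.nt}
Let $T$ be smooth, projective and totally algebraic, $N$ a closed, connected
manifold and $\phi\colon N\to T(\R)$ a smooth map.
\begin{enumerate}
\item $\phi$ can be approximated by regular maps from models of $N$.
\item Let $Z\subset N$ be a closed submanifold with the structure of a
nonsingular real algebraic set. If $\phi|_Z$ is regular and the normal bundle
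of $Z$ is algebraic, then $N$ has a model that contains $Z$ as an algebraic
subset and on which $\phi$ is homotopic to a regular map.
\end{enumerate}
\end{thm}

See \cite[Secs.~2.7--8]{ak}, \cite{ben-tog} and \cite[Sec.~2]{kuc-cyc}. In
dimension $\leq5$ every mod 2 homology class is represented by a submanifold
\cite{thom}, and finitely many submanifolds in general position are algebraic
in a suitable model \cite[Sec.~2.8]{ak}. Hence {\it every closed, connected
manifold of dimension $\leq 5$ has a totally algebraic model.}

\begin{thm}[Mikhalkin \cite{mik}]\label{thm.mik}
Every closed, connected $n$-manifold is obtained from $\Sp^n$ by a sequence of
$C^\infty$ blow-ups and blow-downs along submanifolds.
\end{thm}

\begin{thm}[Banecki \cite{ban}]\label{thm.ban}
Every real point of a smooth, rational variety has a Zariski neighborhood that
is an algebraic retract of a Zariski open subset of an affine space.
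\end{thm}

\section{Approximation inside a subfield}\label{sec.sub}

Let $V\to Z$ be a regular diffeomorphism. In general, a regular function on $V$
cannot be matched along a subvariety by a function on $Z$, because the
subvariety need not map birationally onto its image. We show that this problem
disappears after adding variables and changing the map.

\begin{say}[\L ojasiewicz inequalities]\label{loj}
We use two consequences of \cite[Sec.~2.6]{bcr}.

(\ref{loj}.1) Let $\Omega$ be a compact semialgebraic manifold with corners,
$\Gamma\subset\Omega$ a closed semialgebraic subset and $\chi$ a semialgebraic
$C^2$ function on $\Omega\setminus\Gamma$. The derivatives of $\chi$ of order
$\leq2$ are bounded by a constant times a negative power of
$\dist(\cdot,\Gamma)$. So the product of $\chi$ with sufficiently many $C^2$
functions vanishing on $\Gamma$, extended by zero, is $C^2$.

(\ref{loj}.2) Let $Q$ be a regular function on an open semialgebraic set $U$
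and $\chi$ a semialgebraic $C^2$ function on $U\setminus(Q=0)$. Then $Q^a\chi$,
extended by zero, is $C^2$ for $a\gg1$.
\end{say}

In the next lemma $\Omega$ is as in (\ref{loj}.1) and has codimension 0 in the
real locus of a smooth variety. The field $L\supset\R$ is a subfield of the
function field of that variety. An {\it $L$-map} is a $C^2$ rational map
$\Omega\to\R^q$ whose coordinates lie in $L$.

\begin{lem}[Newton's method]\label{newton}
Let $Y\subset\A^q$ be smooth and closed, $\Phi\colon Y(\R)\to\R^p$ a regular
immersion and $y\colon\Omega\to Y(\R)$ a smooth map such that $\Phi\circ y$ is
an $L$-map. Let $\gamma$ be an $L$-map that equals $y$ on $\Gamma$ and is
uniformly close to $y$. Then there are $L$-maps $\gamma^{(j)}$ such that, for
every $\chi$ as in (\ref{loj}.1), the maps $\chi\cdot(\gamma^{(j)}-y)$,
extended by zero, are $C^2$ for $j\gg1$ and tend to $0$ in the $C^2$-topology.

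The required closeness depends only on $\Phi$ and on a compact set containing
$y(\Omega)$.
\end{lem}

\begin{proof}
Let $G$ be a tuple of generators of the ideal of $Y$. The differential of
$(\Phi,G)$ is injective along $Y(\R)$. Choose a regular matrix function $J$ on
$\R^q$ that is a left inverse of it along $Y(\R)$. Set $\gamma^{(0)}=\gamma$
and
$$
\gamma^{(j+1)}=\gamma^{(j)}-J(\gamma^{(j)})\cdot
\bigl(\Phi(\gamma^{(j)})-\Phi(y),\,G(\gamma^{(j)})\bigr).
$$
These are $L$-maps. By Taylor's formula, the errors $e_j=\gamma^{(j)}-y$
satisfy $e_{j+1}=S(y,e_j)(e_j,e_j)$, where $S$ is a smooth family of bilinear
maps. If $e_0$ is uniformly small then $e_j\to0$ uniformly, and differentiating
the recursion twice shows that $e_j\to0$ in $C^2$.

Moreover, $e_j$ is a combination, with $C^2$ coefficients, of monomials of
degree $2^j$ in the coordinates of $e_0$. By (\ref{loj}.1), $\chi e_j$ is $C^2$
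for $j\gg1$. It tends to $0$ since $\chi e_{j+1}=S(y,e_j)(\chi e_j,e_j)$.
\end{proof}

\begin{prop}\label{split}
Let $V,Z$ be smooth and projective, and let $\pi\colon V\times\PP^1\map Z$ be a
regular map such that $\pi(\cdot,t_0)$ is a regular diffeomorphism for every
$t_0\in\PP^1(\R)$. Let $B\subset V(\R)\times\R$ be a real algebraic subset on
which $\pi$ has finite fibers.

Then there are $m\geq1$, $\epsilon>0$ and a field
$\pi^*\R(Z)\subset L\subset\R(V)(t_0,\dots,t_{m-1})$ with the following
properties, where $\Omega=V(\R)\times[-\epsilon,\epsilon]^m$.
\begin{enumerate}
\item $L=\R(Z)(u)$, where $u\colon\Omega\to\R^m$ is $C^2$ rational and
$(\pi,u)\colon\Omega\to Z(\R)\times\R^m$ is a $C^2$ embedding.
\item $L=\R(Z)(x)$, where $x\colon V(\R)\times\R^m\to\R^m$ is regular and
$(\pi,x)$ is a local diffeomorphism outside $B\times\R^{m-1}$.
\item Let $g$ be a regular function on $V(\R)\times\R^m$ whose zeros lie in
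$B\times\R^{m-1}$, and let $\iota$ be the inclusion of $\Omega$ in its ambient
affine space. There are $L$-maps of the form $\iota+g\eta$ with $\eta$
arbitrarily small in $C^2(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $B=\emptyset$, take $m=1$, $u=x=t_0$ and use the Weierstrass theorem. So
assume that $B\neq\emptyset$. Set $Y=V^\circ\times\A^1\subset\A^q$ and write
$y=(v,t_0)$ for its points.
\medskip

{\it Step 1: A filtration of $B$.}
We construct algebraic sets $B=B_0\supsetneq\dots\supsetneq B_m=\emptyset$ and
regular functions $\tau_0,\dots,\tau_{m-1}$ on $Y(\R)$.

Given $B_i\neq\emptyset$, let $C$ be an irreducible component of maximal
dimension of its Zariski closure. The real points of $C$ are dense, so $\pi|_C$
is generically finite. Take $\tau_i=t_0+\theta$, where $\theta$ is a
$C^1$-small regular function on $V(\R)\times\PP^1(\R)$. Then $\tau_i$ is an
increasing coordinate on each fiber of $\pi$, hence
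$$
\Phi_i=(\pi,\tau_i)\colon Y(\R)\to Z(\R)\times\R
$$
is a diffeomorphism. By the primitive element theorem, we can choose $\theta$
so that $\Phi_i$ maps $C$ birationally onto a closed subvariety
$C'\subset Z^\circ\times\A^1$. General real points of $C'$ lift to real points
of $C$. As $\Phi_i$ is injective on real points, no other component of $B_i$
dominates $C'$.

Thus there is a polynomial $Q_i\geq0$ on $Z^\circ\times\A^1$, not identically
zero on $C'$, that vanishes on the images of the other components, and such
that the inverse $C'\map C$ is a morphism from $C'\setminus(Q_i=0)$ into the
\'etale locus of $\Phi_i$. Set $B_{i+1}=B_i\cap(Q_i\circ\Phi_i=0)$. The process
stops by Noetherianity.

Let $I$ be the ideal of $C'$ and $H_i$ the sum of the squares of a set of its
generators. On real points,
$$
(H_i=0)\setminus(Q_i=0)=\Phi_i(B_i\setminus B_{i+1}).
\eqno{(\ref{split}.4)}
$$
By \'etaleness, the inverse map lifts to the subscheme of $(Q_i\neq0)$ defined
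by $I^{11}$. Lifting its coordinates, we get a morphism
$R_i\colon(Q_i\neq0)\to\A^q$ such that, near every point of (\ref{split}.4),
the analytic map $R_i-\Phi_i^{-1}$ has coordinates in the ideal generated by
$I^{11}$. In particular, $(R_i-\Phi_i^{-1})/H_i^4$ is $C^2$ on $(Q_i\neq0)$.
\medskip

{\it Step 2: The field.}
For $1\leq i<m$ choose a regular function $\sigma_i$ on $Y(\R)$ with zero set
$B_i$, and put $\sigma_0=0$. For $0\leq i<m$ set
$$
\rho_i=\sigma_i\sigma_{i+1}\cdots\sigma_{m-1},\qquad
x_i=\tau_i(y)+\rho_i(y)t_i,\qquad
L_i=\R(Z)(x_i,\dots,x_{m-1}).
$$
Take $L=L_0$. Then (2) holds.

Define smooth maps $y_i=\Phi_i^{-1}(\pi(y),x_i)$. We have $y_0=y$, and $y_i-y$
is $\rho_i(y)t_i$ times a smooth map. For $j\geq i$ the function $\rho_i$
vanishes on $B_j$, so $|y_i-y|\leq\frac12\dist(y,B_j)$ on $\Omega$ if
$\epsilon$ is small. Hence
$$
\Gamma_j:=\Omega\cap(y\in B_j)=\Omega\cap(y_i\in B_j)\quad\text{for } j\geq i.
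$$
For $1\leq i<m$, Taylor's formula gives
$$
\hat u_{i-1}:=\frac{x_{i-1}-\tau_{i-1}(y_i)}{\rho_i(y_i)}
=\frac{\sigma_{i-1}t_{i-1}-c_it_i}{1+d_it_i}
\eqno{(\ref{split}.5)}
$$
with $c_i,d_i$ smooth. Here $c_i>0$, since $\tau_{i-1}$ and $\tau_i$ are both
increasing coordinates on the fibers of $\pi$. Put $\hat u_{m-1}=x_{m-1}$.
Along $(t_1=\dots=t_{m-1}=0)$ the functions $\hat u_0,\dots,\hat u_{m-2}$
vanish, their Jacobian with respect to $t_1,\dots,t_{m-1}$ is triangular and
invertible, and $(\pi,\hat u_{m-1})=\Phi_{m-1}$. So $(\pi,\hat u)$ embeds
$\Omega$ for small $\epsilon$.

Fix $\epsilon$ with these properties, and so small that the differences
$y_{i+1}-y_i$ are strictly below the bounds required in Lemma \ref{newton}.
\medskip

{\it Step 3: For every $i$ there are $L_i$-maps $\gamma_i$ that equal $y_i$ on
$\Gamma_i$ and are uniformly as close to $y_i$ as we wish.}

We use descending induction on $i$. Drop the index from $\Phi,Q,H,R$, and for
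$a\gg1$ and $\delta>0$ consider the function
$$
\chi=\frac{\delta Q^a}{\delta Q^a+H}\quad\text{on } Z(\R)\times\R.
$$
It takes values in $[0,1]$. Near $\Phi(B_i\setminus B_{i+1})$ it is regular,
and on that set it equals 1. Outside $\Phi(B_i)$ we have $(H=0)\subset(Q=0)$ by
(\ref{split}.4), so there $Q^a/H$ is $C^2$ by (\ref{loj}.2). Thus $\chi$ is
$C^2$ outside $\Phi(B_{i+1})$. Next,
$$
\chi\cdot(R-\Phi^{-1})=
\delta\cdot\frac{Q^a(R-\Phi^{-1})}{H^4}\cdot\frac{H^4}{\delta Q^a+H}.
\eqno{(\ref{split}.6)}
$$
The middle factor is $C^2$ by (\ref{loj}.2). The last one is $C^2$ since it is
homogeneous of degree 3 in the nonnegative functions $Q^a,H$. So
(\ref{split}.6) is $C^2$ everywhere, vanishes on $\Phi(B_i)$, and is
$O(\delta)$ on compact sets.

View $\chi$ and $R$ as functions on $\Omega$ through $\Phi(y_i)=(\pi,x_i)$; as
rational functions they lie in $L_i$. We claim that there is an $L_i$-map
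$\gamma'$ such that $(1-\chi)(\gamma'-y_i)$ is $C^2$, small, and zero on
$\Gamma_{i+1}$. For $i=m-1$ we have $\Gamma_m=\emptyset$, and we take a
polynomial approximation of $\Phi^{-1}$. For $i<m-1$, the $L_i$-map
$\gamma_{i+1}$ is close to $y_i$, and $\gamma_{i+1}=y=y_i$ on $\Gamma_{i+1}$.
So Lemma \ref{newton} gives $\gamma'$.

Now $\gamma_i=\chi R+(1-\chi)\gamma'$ works for small $\delta$, because
$$
\gamma_i-y_i=\chi\cdot(R-y_i)+(1-\chi)(\gamma'-y_i).
$$

{\it Step 4: Conclusion.}
By Step 3 and Lemma \ref{newton}, for $1\leq i<m$ we may assume that
$\gamma_i=y_i+\rho_i(y)\eta_i$ with $\eta_i$ arbitrarily $C^2$-small. Put
$$
u_{m-1}=x_{m-1},\qquad
u_{i-1}=\frac{x_{i-1}-\tau_{i-1}(\gamma_i)}{\rho_i(\gamma_i)}.
$$
Then $L_{i-1}=L_i(u_{i-1})$, so $L=\R(Z)(u)$. Dividing numerator and
denominator by $\rho_i(y)$ and comparing with (\ref{split}.5), we see that $u$
is $C^2$-close to $\hat u$. This proves (1).

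In the same way we may assume that
$\gamma_0=y+g\rho_1\cdots\rho_{m-1}\eta_0$ with $\eta_0$ small. This proves (3)
for the coordinates of $y$. For the remaining coordinates
$t_i=(x_i-\tau_i(y))/\rho_i(y)$, use
$(x_i-\tau_i(\gamma_0))/\rho_i(\gamma_0)$.
\end{proof}

\section{Rational diffeomorphisms}\label{sec.diff}

\begin{say}[Retractions]\label{retr}
Let $X$ be smooth, projective and rational, with $X^\circ\subset\A^q$. By
Theorem \ref{thm.ban}, for every real point of $X$ there is a rational
retraction $r=\alpha/\beta\colon\A^q\map X^\circ$ whose denominator $\beta$
does not vanish at that point. The map
$$
X^\circ\times\A^q\map X^\circ,\qquad (x,w)\mapsto r\bigl(x+\beta(x)^2w\bigr)
\eqno{(\ref{retr}.1)}
$$
is defined along $w=0$. Indeed, its denominator is $\beta(x)$ times a
polynomial that equals 1 for $w=0$, and its numerator is divisible by
$\beta(x)$ since $\alpha(x)=\beta(x)x$. This is Gromov's localization trick
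\cite{gro}.
\end{say}

\begin{lem}\label{tilt}
Let $X$ be smooth, projective and rational, and $D\subset X(\R)$ the zero set
of a nonzero analytic function. There is a regular map
$X\times\PP^1\map X$, $(x,t)\mapsto g_t(x)$, such that $g_0$ is the identity,
every $g_t$ is a regular diffeomorphism, and for every $x\in X(\R)$ only
finitely many $t$ satisfy $g_t(x)\in D$ or $g_t^{-1}(x)\in D$.
\end{lem}

\begin{proof}
Composing finitely many maps (\ref{retr}.1), we get a rational map
$X\times\A^l\map X$, $(x,w)\mapsto s_w(x)$, defined along $X(\R)\times\{0\}$
and submersive in $w$ there, with $s_0$ the identity.

Let $D=(h=0)$. Since $X(\R)$ is compact and connected, the vanishing order of
$h$ is bounded by some $\mu$. The same bound holds for the germs
$w\mapsto h(s_w^{\pm1}(x))$ at $w=0$. Put
$$
w_j(t)=\delta\Bigl(\frac{t}{1+t^2}\Bigr)^{e_j},\qquad
e_j=A+(\mu+1)^j,\qquad A>\mu(\mu+1)^l.
$$
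Monomials in the $w_j(t)$ of a given degree $\leq\mu$ have distinct orders at
$t=0$, and monomials of larger degree have larger order. So
$g_t=s_{w(t)}$ works for small $\delta>0$: the functions $h(g_t^{\pm1}(x))$ are
analytic on the circle $\PP^1(\R)$ and not identically zero.
\end{proof}

\begin{say}[Proof of Theorem \ref{thm.approx}]
Apply (\ref{thm.nt}.1) to the graph of the given diffeomorphism in $V\times X$.
We get a variety $V_1$ and regular diffeomorphisms $\pi\colon V_1\map V$ and
$\phi\colon V_1\map X$ such that $\phi\circ\pi^{-1}$ is close to the given map.

Fix one retraction $r=\alpha/\beta$, and let $g_t$ be given by Lemma \ref{tilt}
for $D=(\beta=0)$. Put $\psi(v,t_0)=g_{t_0}(\phi(v))$ and $B=\psi^{-1}(D)$.
Viewing $\pi$ as independent of $t_0$, it has finite fibers on $B$. Apply
Proposition \ref{split}, and take $\gamma=\iota+\beta(\psi)^2\eta$ as in
(\ref{split}.3). Then $\psi(\gamma)=\psi+\beta(\psi)^2\eta'$ with $\eta'$ small.
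By (\ref{retr}.1),
$$
r\bigl(\psi(\gamma)\bigr)\colon\Omega\to X(\R)
$$
is an $L$-map that is $C^2$-close to $\psi$. Use $(\pi,u)$ to identify $\Omega$
with a domain in $V(\R)\times\R^m$. Our $L$-map becomes a $C^2$ rational map
$\Psi$ on this domain, and $V_1(\R)\times\{0\}$ becomes the graph of a $C^2$
map $V(\R)\to\R^m$. Approximate the latter by a regular map $c$. After adding a
small general constant to $c$, the map $v\mapsto\Psi(v,c(v))$ is $C^1$
rational. It is $C^1$-close to $\phi\circ\pi^{-1}$. \qed
\end{say}

The next lemma removes the indeterminacies of such a map.

\begin{lem}\label{regularize}
Let $V,V',X$ be smooth and projective, $V$ birational to $V'$, and
$\phi\colon V'(\R)\to X(\R)$ a $C^1$ rational diffeomorphism of nonempty real
loci. There are birational morphisms $\tilde V\to V$ and $\tilde X\to X$ from
smooth, projective varieties such that $\phi$ induces a regular diffeomorphism
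$\tilde V\map\tilde X$.
\end{lem}

\begin{proof}
By flattening \cite{ra-gr} and resolution, choose $\tilde X$ such that its
normalization $U$ in $\R(V)$ has a morphism to $V$, and $U\to\tilde X$ is
\'etale outside a simple normal crossing divisor. A general real point of
$\tilde X$ has exactly one real preimage in $U$.

Near a real point of $\tilde X$, choose real analytic coordinates in which the
branch locus lies in $(z_1\cdots z_n=0)$. Over each open orthant there is
exactly one real sheet. We claim that the monodromy around each $(z_i=0)$ fixes
the sheet over the positive orthant.

Take the arc $z_i=s$, $s\geq0$, the other coordinates being general positive
constants, and let $x(s)$ be its image in $X(\R)$. We need to show that the
Puiseux arc $v(s)=\phi^{-1}(x(s))$ is a power series in $s$. Otherwise, in local
analytic coordinates,
$$
v(s)=v_0(s)+cs^\nu+o(s^\nu),
$$
where $v_0$ is a polynomial, $c\neq0$ and $\nu\notin\ZZ$. By changing $v_0$ in
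degrees $>\nu$, we may assume that it is not contained in the locus where the
rational map $\phi$ is undefined. Then $\phi(v_0(s))$ is meromorphic and
bounded, hence analytic. Since $\phi$ is a $C^1$ diffeomorphism,
$$
x(s)-\phi(v_0(s))=d\phi(c)\,s^\nu+o(s^\nu),\qquad d\phi(c)\neq0.
$$
The left side is analytic, a contradiction.

As $U$ is normal, the sheet therefore extends to a local section along which
$U\to\tilde X$ is \'etale. The section is real, so it gives the real sheet over
every orthant. These local sections glue to a section
$\tilde X(\R)\to U(\R)$. Let $\tilde V\to U$ be a resolution that is an
isomorphism over the smooth locus. The image of the section is compact and
dense in $\tilde V(\R)$, so it is all of $\tilde V(\R)$.
\end{proof}

\section{Sums of squares}\label{sec.sos}

Write $|z|^2=\sum z_i^2$. We use three facts about sums of $N$ squares, where
$N$ is a power of 2; see \cite[Chaps.~VII, X, XI]{lam}.
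\begin{itemize}
\item The nonzero sums of $N$ squares in a field form a group (Pfister).
\item This group is preserved by norms from finite extensions (Scharlau).
\item In a field of transcendence degree $r$ over $\R$, an element that is
positive in every ordering is a sum of $N$ squares if $N>2^r$ (Artin, Pfister).
\end{itemize}
The next proof follows the pattern of the torsor argument of \cite{bcss}, with
sums of $N$ squares in place of a binary norm form.

\begin{lem}\label{halfline}
Let $K$ be a formally real, finitely generated field over $\R$. Let $G\in K[t]$
be a squarefree polynomial with exactly one root in every real closure of $K$.
Then the hypersurface
$$
S=\bigl(z_1^2+\dots+z_N^2=G(t)\bigr)\subset\A^{N+1}_K
$$
is stably rational over $K$ for every sufficiently large power $N$ of 2.
\end{lem}

\begin{proof}
The degree $d$ of $G$ is odd. Let $c$ be the leading coefficient of $G$, let
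$A=K[T]/(G)$ and let $\alpha\in A$ be the class of $T$. Put
$\beta=c(t-\alpha)$. Its norm to $K(t)$ is $c^{d-1}G(t)$. Consider the Weil
restriction
$$
Y=\bigl\{(t,w): w\in A^N,\ |w|^2=\beta\bigr\}\to\A^1_K .
$$
All its fibers have dimension $d(N-1)$, and the generic one is geometrically
integral.

Write $A=K\oplus A_0$ as a vector space, and $w_i=\lambda_i+\zeta_i$
accordingly. Eliminating $t$, the equation of $Y$ becomes
$$
2\textstyle\sum\lambda_i\zeta_i+\sum\zeta_i^2+c\alpha=0\quad\text{in } A/K.
$$
This is affine linear in the $\lambda_i$. If $N\geq d-1$, the open subset
$Y^0\subset Y$ where the $\zeta_i$ span $A_0$ is thus rational, of dimension
$d(N-1)+1$. So $Y^0$ dominates $\A^1$.

In every ordering of every factor of $A(t)$, the monic polynomial $G(t)/\beta$
is positive, since it has no root in the corresponding real closure of $K$. So
it is a sum of $N$ squares in $A(t)$. Hence $\beta$ is a sum of $N$ squares in
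$A\otimes_KK(S)$. A smooth quadric with a rational point is rational, and so is
its Weil restriction. Thus the generic fiber of $S\times_{\A^1}Y^0\to S$ is
rational.

On the other hand, $\beta$ is a sum of $N$ squares in $A\otimes_KK(Y^0)$. Taking
norms and using that $d-1$ is even, $G(t)$ is a sum of $N$ squares in
$K(Y^0)$. So the generic fiber of $S\times_{\A^1}Y^0\to Y^0$ is rational too.
Therefore $S$ is stably birational to $Y^0$.
\end{proof}

\begin{prop}\label{convex}
Let $X$ be a smooth variety with real points, $K=\R(X)$ and
$f\in K(w_1,\dots,w_d)$. Let $T\subset X(\R)\times\R^d$ be a semialgebraic set
with compact, convex fibers $T_x$. Assume that, for general $x\in X(\R)$,
\begin{enumerate}
\item $f(x,\cdot)$ extends to a concave $C^1$ function on $T_x$ that is
negative on $\partial T_x$,
\item $f(x,\cdot)<0$ at general points outside $T_x$.
\end{enumerate}
Assume also that $f$ is defined at some $c\in K^d$, and that $c(x)\in T_x$ and
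$f(x,c(x))>0$ for general $x\in X(\R)$. Then $(z_1^2+\dots+z_e^2=f)$ is stably
rational over $K$ for infinitely many $e$.
\end{prop}

\begin{proof}
By Artin's theorem, $f(c)=|z^0|^2$ for some nonzero $z^0\in K^j$. Set
$f^+(w,z)=f(w)-|z|^2$ on $\A_K^{d+j}$. For general real $x$, the set where
$f^+>0$ is, up to a subset of lower dimension, a bounded convex set. The
$K$-point $p=(c,z^0)$ gives a smooth point of its boundary.

Introduce birational coordinates $(\theta,t)\in\A^{d+j-1}\times\A^1$ by
$$
(w,z)=p+t^{-1}(1,\theta).
$$
A general real line through $p$ meets the convex set in an interval with one
end at $p$, which corresponds to $t=\infty$. So, for general real $(x,\theta)$,
the function $f^+$ changes sign exactly once as $t$ runs through $\R$.

Write $f^+$ as a square times a squarefree polynomial $G\in K(\theta)[t]$. Then
$G$ has exactly one real root for general real $(x,\theta)$. By the Artin--Lang
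theorem, it has exactly one root in every real closure of $K(\theta)$. Now
apply Lemma \ref{halfline} and take $e=j+N$.
\end{proof}

\section{Proofs of the main theorems}\label{sec.pfs}

\begin{say}[Proof of Theorem \ref{thm.bir}]
By Lemma \ref{regularize}, after replacing $X$ we have a birational morphism
$\nu\colon\tilde V\to V$ and a regular diffeomorphism
$\pi_0\colon\tilde V\map X$. Choose a proper closed subset $A\subset V$ outside
which $\nu$ is an isomorphism, and let $E$ be the real locus of $\nu^{-1}(A)$.
Take $g_t$ as in Lemma \ref{tilt} for $D=\pi_0(E)$. Then
$\pi(v,t_0)=g_{t_0}(\pi_0(v))$ has finite fibers on $B=E\times\R$.
Proposition \ref{split}, applied to $\tilde V$, gives a domain
$\Omega\subset\tilde V(\R)\times\R^m$ and a field
$$
L=\R(X)(u)\subset\R(V)(t),\qquad t=(t_0,\dots,t_{m-1}).
$$

{\it Step 1: A variety containing a tube around $V(\R)$.}
Embed $V_1=V^\circ\times\A^m$ in $\A^k$, with coordinates $w$. By
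(\ref{split}.2), $L$ is generated over $\R$ by a tuple $\xi$ of rational
functions on $V_1$ that is defined and immersive at the real points outside
$A\times\A^m$. Let $h$ be the sum of the squares of equations for the locus
where $\xi$ is undefined or not immersive. The real zeros of $h$ on $V_1$ lie
in $A\times\A^m$.

Extend $\xi$ to a tuple $R$ of elements of $\R[w,1/h]$, let $G$ be a tuple of
generators of the ideal of $V_1$, and put $F=(R,G)$. The differential $dF$ is
injective along the affine variety $V_1\setminus(h=0)$, so it has there a left
inverse $J$ with entries in $\R[w,1/h]$. On $V_1\times\A^k$, with coordinates
$(w,t')$, define
$$
w'=w+h(w)^Nt',\qquad P=F(w')-(\xi,0),\qquad \Theta=h(w')^{-N}J(w')P,
$$
and put $L'=L(w')$. This field is purely transcendental over $L$, and it is
generated over $\R$ by $w',P,\Theta$.

Near $V_1\times\{0\}$, the function $h(w')$ is a unit times $h=h(w)$. By
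Taylor's formula there is an $l$, independent of $N$, such that
$$
P\equiv h^N\,dF(w)\,t' \pmod{h^{2N-l}},\qquad
J(w')\equiv J(w)\pmod{h^{N-l}}.
$$
Fix $N\gg1$. Then $P$ and $\Theta$ are defined along $V_1\times\{0\}$, where
$\Theta=0$ and $\partial\Theta/\partial t'$ is the identity.

Let $W_0$ be the normalization of $\operatorname{Spec}\R[w',P,\Theta]$. We get a
dominant morphism from a neighborhood of $V_1\times\{0\}$ to $W_0$. It is
injective on $V_1\times\{0\}$ and unramified along it, since this holds already
for $(w',\Theta)$. A dominant, unramified morphism to a normal variety is
\'etale \cite[I.9.5]{sga1}. Let $W$ be a smooth, projective compactification of
the smooth locus of $W_0$. Then $\R(W)=L'$ and, for small $\delta>0$, the tube
$$
T_\delta=V(\R)\times\bigl(|t|^2+|t'|^2\leq4\delta^2\bigr)
\subset V(\R)\times\R^d,\qquad d=m+k,
$$
embeds in $W(\R)$ with codimension 0.
\medskip

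{\it Step 2: The tube is birationally convex over $X$.}
The coordinates $w$ pull back to regular functions on $\tilde V(\R)\times\R^m$,
and the zeros of $h(w)$ lie in $E\times\R^m$. By (\ref{split}.3) there is an
$L$-map $w^\sharp=w+h(w)^N\eta$ with $\eta$ small in $C^2(\Omega)$. Set
$$
u'=\frac{w'-w^\sharp}{h(w^\sharp)^N}
=\Bigl(\frac{h(w)}{h(w^\sharp)}\Bigr)^{N}(t'-\eta).
$$
Here $h(w^\sharp)/h(w)$ is a $C^2$ function close to 1. So $L'=\R(X)(u,u')$ and
$$
\Psi=(\pi,u,u')\colon\Omega\times\R^k\to X(\R)\times\R^d
$$
is a $C^2$ embedding. It maps $\tilde V(\R)\times\{0\}$ onto the graph of a
$C^2$ map $c_0\colon X(\R)\to\R^d$.

Consider $|t|^2+|t'|^2$ as a function on the image of $\Psi$. On each fiber
$\{x\}\times\R^d$ it has a nondegenerate minimum at $c_0(x)$. By compactness,
its fiberwise Hessian is uniformly positive definite on balls of some fixed
radius around the points $c_0(x)$. Let $\tilde T_\delta$ be the preimage of
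$T_\delta$ in $\tilde V(\R)\times\R^d$, and choose $\delta$ so small that
$T=\Psi(\tilde T_\delta)$ lies in these balls. Then $T$ has convex fibers. The
birational map $W\map X\times\A^d$ identifies $T_\delta$ with $T$ outside
proper Zariski closed subsets.

Extend $\delta^2-|t|^2-|t'|^2$ from $T_\delta$ to a smooth function on $W(\R)$
that is negative outside $T_\delta$. Let $f$ be a regular function on $W(\R)$
that is $C^2$-close to it. Pulled back to $\tilde T_\delta\cong T$, the function
$f$ is concave on the fibers. Take for $c$ a regular approximation of $c_0$,
translated by a small general constant. The assumptions of Proposition
\ref{convex} hold. Since $X$ is rational,
$$
\bigl(z_1^2+\dots+z_e^2=f\bigr)\subset W\times\A^e
$$
is stably rational for some $e>\dim V+1$. Its real locus is smooth and is a
small perturbation of
$$
V(\R)\times\bigl(|t|^2+|t'|^2+|z|^2=\delta^2\bigr)=V(\R)\times\Sp^b,
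\qquad b=d+e-1.
$$
As the real locus is compact, the variety has a smooth, projective birational
model $Y$ with the same real locus. This proves the first assertion.
\medskip

{\it Step 3: Algebraic classes.}
Assume that $V$ is totally algebraic. Let $\lambda\colon Y(\R)\to V(\R)$ be the
projection and set $\kappa=\nu\circ\pi_0^{-1}\colon X(\R)\to V(\R)$, a map of
degree 1 modulo 2. For every $\omega\in H^*(V(\R),\ZZ/2)$, the class
$\kappa^*\omega=\pi_{0*}\nu^*\omega$ is algebraic.

The rational map $p\colon Y\map X$ has the rational section $s=(c,z^0,0)$, with
$z^0$ as in the proof of Proposition \ref{convex}. If $\delta$ is small, then
$\kappa\circ p$ is uniformly close to $\lambda$ at general real points.

Resolve $p$ by a birational morphism $\mu\colon Y'\to Y$. The maps
$\kappa p\mu$ and $\lambda\mu$ are close, hence homotopic. So
$\lambda^*\omega=\mu_*(p\mu)^*\kappa^*\omega$ is algebraic. By Poincar\'e
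duality this gives all homology classes of $Y(\R)$ of degree $\geq b$.

Next resolve $s$ by a birational morphism $\mu'\colon X'\to X$. Then
$\lambda s\mu'$ is homotopic to $\kappa\mu'$. So the algebraic class
$$
(s\mu')_*\bigl(\mu'^*\kappa^*\omega\cap[X'(\R)]\bigr)
$$
maps to $\omega\cap[V(\R)]$ under $\lambda_*$. Since $b>\dim V$, the map
$\lambda_*$ is bijective in degrees $<b$, and we get all remaining classes.
\qed
\end{say}

\begin{say}[Proof of Theorem \ref{thm.main}]
Call a manifold $N$ {\it good} if $N\times\Sp^a\times\Sp^b\times\Sp^c$ has a
totally algebraic, rational model for some $a,b,c\geq1$. Spheres of positive
dimension are good.
\medskip

{\it Claim. Let $Z\subset N$ be closed, connected manifolds that both have
totally algebraic models, and let $N'$ be the blow-up of $N$ along $Z$. Then
$N'$ has a totally algebraic model, and $N$ is good if and only if $N'$ is.}
\medskip

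Let $T$ and $T_Z$ be totally algebraic models of $N$ and $Z$. Apply
(\ref{thm.nt}.1) to the map from $Z$ to the product of $T$, $T_Z$ and a
Grassmannian, the last component classifying the normal bundle. We get a model
of $Z$ with a regular diffeomorphism to $T_Z$, hence a totally algebraic one.
On it the normal bundle is algebraic and, after a small isotopy, the inclusion
into $T(\R)$ is regular. By (\ref{thm.nt}.2), it lies in a model $V$ of $N$
with a regular map to $T$ that is a homotopy equivalence on real points. So $V$
is totally algebraic. After blow-ups without real points, the closure of $Z$
in $V$ is smooth. Blowing it up gives a totally algebraic model of $N'$.

Thus $N$ and $N'$ have birational, totally algebraic models. Denote them by
$V_1,V_2$, in either order, and assume that $V_1(\R)$ is good. So
$V_1(\R)\times\Sp^a\times\Sp^b\times\Sp^c$ has a totally algebraic, rational
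model $X$. By Theorem \ref{thm.approx}, there is a $C^1$ rational
diffeomorphism
$$
(V_1\times Q^a\times Q^b\times Q^c)(\R)\to X(\R).
$$
The variety on the left is birational to $V_2\times Q^{a+b+c}$. By Theorem
\ref{thm.bir}, some $V_2(\R)\times\Sp^{a+b+c}\times\Sp^{b'}$ has a totally
algebraic, stably rational model. Its product with $Q^{c'}$ is rational for
$c'\gg1$. So $V_2(\R)$ is good, and the Claim is proved.
\medskip

We may assume that $n=\dim M\geq2$. In both cases of the theorem, $n\leq7$ and
$M$ has a totally algebraic model. Connect $M$ to $\Sp^n$ as in Theorem
\ref{thm.mik}. Suppose that the chain contains two consecutive manifolds that
are blow-ups of the one between them. After an isotopy, the two centers are
transversal, and the fiber product of the two blow-ups is a blow-up of each.
Repeating this exchange, we find a manifold that is an iterated blow-up both of
$M$ and of $\Sp^n$.

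We may assume that all centers are connected and of codimension $\geq2$. They
have dimension $\leq5$, so they have totally algebraic models. Applying the
Claim up each of the two towers, we see that $M$ is good if and only if $\Sp^n$
is. \qed
\end{say}

\section{Remaining problems}\label{sec.probs}

\begin{say}[Higher dimensions]
The dimension bounds were used only to find totally algebraic models of $M$ and
of the centers. From dimension 6 on, there are manifolds with no such model
\cite{ben-ded, tei}. The argument above says nothing about them, and we leave
Question \ref{ques} open in general. A first case to decide is that of
manifolds of dimension $\geq 8$ with a totally algebraic model. For these it
would be enough to prove Theorem \ref{thm.mik} with all intermediate manifolds
and centers having totally algebraic models.
\end{say}

\begin{say}[The spheres]
The dimensions of the spheres depend on the degrees of Weierstrass
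approximations, and we have no bound for them in terms of $\dim M$. We also do
not know whether a single sphere is always enough. By the results recalled in
the Introduction, the spheres cannot all be omitted.
\end{say}

\end{document}
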